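\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wh}{\widehat{\mathfrak{h}}}
\newcommand{\mbX}{\mathbf{X}}
\newcommand{\mbB}{\mathbf{B}}
\newcommand{\sOX}{\mathcal{O}_{\mathbf{X}}}
\newcommand{\sfm}{\mathsf{m}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}

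\title[An Euler identity on the basic affine space]
{An Euler Identity and the Cohomology of the Basic Affine Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mbX=G/U$ be the basic affine space of a complex semisimple group
with Lie algebra $\g$. Levasseur and Stafford proved that
$\coh^*(\mbX,\sOX)$ is isomorphic to $\cD(\mbX)/\cD(\mbX)\g$, and is the
direct sum of the Weyl group twists of $\cO(\mbX)$, these being simple and
pairwise nonisomorphic. We give a short proof that needs neither the
localization theorem nor the product formula of Bezrukavnikov, Braverman
and Positselskii. It rests on an analogue of Euler's identity, which we
obtain directly from the Casimir element. The same argument classifies all
$\cD(\mbX)$-modules on which $\g$ acts locally finitely.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a connected, simply connected, semisimple algebraic group over
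$\C$, with Lie algebra $\g$ and Weyl group $W$, and let $U$ be a maximal
unipotent subgroup. The ring $\cD(\mbX)$ of differential operators on the
\emph{basic affine space} $\mbX=G/U$ carries an action $w\mapsto F_w$ of
$W$, due to Gelfand and Graev, in which the simple reflections act by
partial Fourier transforms. Twisting the regular functions by $F_w$ gives
a $\cD(\mbX)$-module $\cO(\mbX)^w$. Our purpose is to give a simpler proof
of the following theorem of Levasseur and Stafford
\cite[Theorem~1.2]{LS}.

\begin{thm}\label{main-intro}
\emph{[Corollary~\ref{simple} and Theorem~\ref{main}]}
The following hold for left $\cD(\mbX)$-modules.
\begin{enumerate}
\item $\cD(\mbX)/\cD(\mbX)\g\cong\coh^*(\mbX,\sOX)$.
\item $\coh^i(\mbX,\sOX)\cong\bigoplus_{\ell(w)=i}\cO(\mbX)^w$ for all $i$.
\item The $\cO(\mbX)^w$, $w\in W$, are simple, and no two of them are
isomorphic.
\end{enumerate}
\end{thm}

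The proof in \cite{LS}, which is the only earlier one that we know, is
built on the main theorem of Bezrukavnikov, Braverman and Positselskii
\cite[Theorem~3.4]{BBP}: every nonzero $\cD(\mbX)$-module has a twist whose
localization to $\mbX$ is nonzero. That theorem provides a faithfully flat
overring of $\cD(\mbX)$. The overring is used first to show that
$\cD(\mbX)$, and hence $\cO(\mbX)$, is simple, and then to control the
torsion in $\cD(\mbX)/\cD(\mbX)\g$. The theorem of \cite{BBP} in turn
requires one to find the orders of the operators $F_w(f)$, for
$f\in\cO(\mbX)$, and to factor certain invariant operators
$\sum f_iF_{w_0}(g_i)$ explicitly
\cite[Corollary~3.10 and Proposition~3.11]{BBP}. This product formula is
also the main tool in \cite{Ki}, and an analogue for cones over
generalized Grassmannians is derived from harmonic analysis in
\cite[Section~3.1]{Hs}.

We replace all of this by one identity, whose proof takes half a page and
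involves no Fourier transform. Write $\wh$ for the space of vector fields
on $\mbX$ coming from the right action of a maximal torus. The weight
spaces of $\wh$ in $\cO(\mbX)$ are irreducible $G$-modules $\cO_\lambda$,
indexed by the dominant weights.

\begin{prop}\label{euler-intro}\emph{[Proposition~\ref{euler}]}
Given a basis $f_1,\dots,f_n$ of $\cO_\lambda$, there are operators
$\partial_1,\dots,\partial_n\in\cD(\mbX)$ of $\wh$-weight $-\lambda$ such
that $\sum f_i\partial_i$ is a polynomial in $\wh$ that does not vanish
at $\lambda$.
\end{prop}

For $G=\mathrm{SL}(2)$ and $\cO_\lambda=\C x\oplus\C y$, this is Euler's
identity for $x\partial_x+y\partial_y$. In general it shows that a nonzero
$\cD(\mbX)$-module on which $\g$ acts locally finitely has a nonzero
$\g$-invariant vector. Isomorphisms between such modules can therefore be
tested on invariants, and this leads to their classification.

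\begin{thm}\label{class-intro}\emph{[Theorem~\ref{class}]}
Let $N$ be a $\cD(\mbX)$-module on which $\g$ acts locally finitely. Then
$N$ is a direct sum of copies of the $\cO(\mbX)^w$. The multiplicity of
$\cO(\mbX)^w$ is the dimension of the $\wh$-weight space of $N$ of weight
$w^{-1}(\rho)-\rho$.
\end{thm}

Parts (1) and (2) of Theorem~\ref{main-intro} follow by reading off these
dimensions. From \cite{BBP} we need only the existence of the $F_w$,
without which the theorem cannot be stated, and two properties that are
immediate from their definition. The other results that we quote are
textbook facts.

Several of the ideas are borrowed. The use of the centre of $U(\g)$ to
split a map of homogeneous bundles on the flag variety goes back to
Beilinson and Bernstein \cite{BB}. Products of shifted Casimir operators
are used to construct differential splitting operators by \v{C}ap and
Sou\v{c}ek \cite[Section~3.5]{CS}. Proposition~\ref{euler-intro} comes
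from applying that device to all line bundles at once, so that it produces
elements of $\cD(\mbX)$. Lemmas~\ref{twist} and~\ref{invariants} are known,
and are reproved here. As in \cite{LS}, the summands of
$\coh^*(\mbX,\sOX)$ are located by means of its $G$-invariant classes.

\section{Preliminaries}\label{prelim}

This section fixes notation and lists the facts that will be quoted.
Modules are left modules and tensor products are over $\C$.

Let $B=HU$ be a Borel subgroup, where $H$ is a maximal torus with Lie
algebra $\h$. Write $\Lambda\supset\Lambda^+$ for the sets of integral and
dominant integral weights, and $V(\lambda)$ for the irreducible $G$-module
of highest weight $\lambda\in\Lambda^+$. Let $\rho$ be half the sum of the
positive roots, $\ell$ the length function on $W$ and $w_0$ the longest
element. For $\xi\in\h^*$ and $w\in W$, put $\xi^*=-w_0(\xi)$ and
$w\cdot\xi=w(\xi+\rho)-\rho$.

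The Casimir element $\Omega\in U(\g)$ acts on $V(\lambda)$ by the scalar
$c(\lambda)$, where $c(\xi)=(\xi,\xi+2\rho)$. Let $\Pi(\lambda)$ be the set
of weights of $V(\lambda)$ \emph{other than} $\lambda$. We will use three
standard facts.
\begin{enumerate}
\item[(A)] For $\lambda,\mu\in\Lambda^+$, the module
$V(\lambda)\otimes V(\mu)$ is the direct sum of one copy of
$V(\lambda+\mu)$ and of modules $V(\nu+\mu)$ with $\nu\in\Pi(\lambda)$
\cite[Proposition~9.72]{Kn}.
\item[(B)] If $\nu\in\Pi(\lambda)$, then $c(\nu)<c(\lambda)$
\cite[13.4, Lemma~C]{Hu}.
\item[(C)] (Harish-Chandra) If a polynomial $p$ on $\h^*$ is invariant
under the dot action of $W$, then some central element of $U(\g)$ acts on
every $V(\lambda)$ by $p(\lambda)$ \cite[Theorem~5.44]{Kn}.
\end{enumerate}

Abbreviate $\cO=\cO(\mbX)$ and $\cD=\cD(\mbX)$. Since $\mbX$ is irreducible
and quasi-affine, $\cO$ is a domain and a faithful $\cD$-module. The left
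action of $G$ on $\mbX$ embeds $\g$ in $\cD$. It also makes $\cD$ a locally
finite $G$-module, on which $x\in\g$ acts by $\ad x$. Following \cite{LS},
we let $t\in H$ act on functions by
\begin{equation}\label{H-action}
(t.f)(gU)=f\bigl(g\,w_0(t)^{-1}U\bigr).
\end{equation}
The differential of this action gives a copy $\wh\subset\cD$ of $\h$ that
commutes with $\g$. For a $\cD$-module $N$ and $\mu\in\h^*$, set
$$
N_\mu=\{v\in N: hv=\mu(h)v\ \text{for all}\ h\in\wh\}.
$$
The normalization \eqref{H-action} ensures that the Peter-Weyl
decomposition of $\cO$ reads
$$
\cO=\bigoplus_{\lambda\in\Lambda^+}\cO_\lambda,\qquad
\cO_\lambda\cong V(\lambda).
$$
The subalgebra $S\subset\cD$ generated by $\wh$ will be identified with the
ring of polynomial functions on $\h^*$, so that $p\in S$ acts on $N_\mu$
by $p(\mu)$.

The Gelfand-Graev action is a homomorphism $W\to\Aut(\cD)$,
$w\mapsto F_w$. Each $F_w$ commutes with the action of $G$, and
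$F_w(h)=w(h)+\langle w(h)-h,\rho\rangle$ for $h\in\wh$
\cite[Proposition~3.1 and Lemma~3.3]{BBP}. The last formula says that
\begin{equation}\label{F-on-S}
F_w(p)(\xi)=p(w^{-1}\cdot\xi)\qquad\text{for } p\in S,\ \xi\in\h^*.
\end{equation}
The \emph{twist} $N^w$ of a $\cD$-module $N$ is the space $N$ with
$d\in\cD$ acting as $F_w(d)$.

\begin{lem}\label{twist}
\emph{(Compare \cite[Lemma~4.1]{LS}.)}
Each $F_w$ fixes $\g$ pointwise. For any $\cD$-module $N$, we have $N^w=N$
as $\g$-modules and $(N^w)_\mu=N_{w\cdot\mu}$.
\end{lem}

\begin{proof}
For $x\in\g$ and $d\in\cD$, equivariance gives
$[x,F_w(d)]=F_w([x,d])=[F_w(x),F_w(d)]$, so $F_w(x)-x$ is central. Hence
$F_w$ fixes $[\g,\g]=\g$ pointwise. The statement about weights is
\eqref{F-on-S}.
\end{proof}

\begin{lem}\label{invariants}
\emph{(Compare \cite[Lemma~3.8]{BBP} and \cite[Lemma~6.2]{LS}.)}
$\cD^G=S$.
\end{lem}

\begin{proof}
Let $d\in\cD^G$ have order at most $k$. By Schur's lemma, $d$ acts on
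$\cO_\mu$ by a scalar $a(\mu)$. Put
$(T_\gamma a)(\mu)=a(\mu+\gamma)-a(\mu)$. For nonzero
$g_j\in\cO_{\gamma_j}$, the operator $[\cdots[d,g_0],\dots,g_k]=0$ acts on
$\cO_\mu$ as multiplication by
$(T_{\gamma_0}\cdots T_{\gamma_k}a)(\mu)\,g_0\cdots g_k$. So all
$(k+1)$-fold differences of $a$ vanish on
$\Lambda^+\cong\N^{\dim\h}$. Thus $a$ is a polynomial, and $d\in S$.
\end{proof}

\section{An Euler identity in $\cD(G/U)$}\label{euler-section}

Here we construct the operators that lower weights. The idea is that a
matrix of differential operators which kills all the relations among
$f_1,\dots,f_n$ must be divisible on the right by the row
$(f_1,\dots,f_n)$. The Casimir element supplies such a matrix.

For $\lambda\in\Lambda^+$, define $P_\lambda\in S$ by
\begin{equation}\label{P-def}
P_\lambda(\xi)=\prod_{\nu\in\Pi(\lambda)}
\bigl(c(\xi)-c(\xi-\lambda+\nu)\bigr).
\end{equation}

\begin{prop}\label{euler}
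Let $\lambda\in\Lambda^+$ and let $f_1,\dots,f_n$ be a basis of
$\cO_\lambda$. Then $P_\lambda(\lambda)\ne0$, and there exist
$\partial_1,\dots,\partial_n\in\cD$ such that
$$
\sum_{i=1}^n f_i\partial_i=P_\lambda
\qquad\text{and}\qquad
[h,\partial_i]=-\lambda(h)\partial_i\quad\text{for all } h\in\wh.
$$
\end{prop}

\begin{proof}
The first assertion is (B). Let $\g$ act diagonally on
$\cO_\lambda\otimes\cO$, so that the multiplication map
$\sfm:\cO_\lambda\otimes\cO\to\cO$ is $\g$-linear. Define an endomorphism
$Q$ of $\cO_\lambda\otimes\cO$ by
$$
Q=\prod_{\nu\in\Pi(\lambda)}\bigl(\Omega-c(\nu+\mu)\bigr)
\qquad\text{on}\quad\cO_\lambda\otimes\cO_\mu,\quad \mu\in\Lambda^+.
$$
Since $c(\nu+\mu)$ is a polynomial in $\mu$, it is given by an element of
$S$ acting on the second factor. Therefore
$$
Q(f_j\otimes g)=\sum_i f_i\otimes Q_{ij}(g)\qquad\text{for } g\in\cO,
$$
where the $Q_{ij}$ lie in the subalgebra of $\cD$ generated by $\g$ and
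$\wh$. In particular, they commute with $\wh$.

As $\cO$ is a domain, $\sfm$ maps $\cO_\lambda\otimes\cO_\mu$ onto the
irreducible module $\cO_{\lambda+\mu}$. By (A), the kernel of this map is a
sum of modules $V(\nu+\mu)$ with $\nu\in\Pi(\lambda)$, each of which is
killed by a factor of $Q$. On the image, $\Omega$ acts by
$c(\lambda+\mu)$, so the product defining $Q$ acts by
$P_\lambda(\lambda+\mu)$. Thus
$$
Q(\Ker\sfm)=0\qquad\text{and}\qquad \sfm\circ Q=P_\lambda\circ\sfm.
$$
Apply the first equation to $f_j\otimes f_kg-f_k\otimes f_jg$ and the
second to $f_j\otimes g$. Since $g\in\cO$ is arbitrary, we obtain the
following identities in $\cD$:
\begin{equation}\label{Q-relations}
Q_{ij}f_k=Q_{ik}f_j\qquad\text{and}\qquad
\sum_i f_iQ_{ij}=P_\lambda f_j.
\end{equation}

The common zeros of the $f_j$ form a proper $G$-stable subset of the
homogeneous space $\mbX$, so there are none. Hence the dense open sets
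$\mbX_j=\{f_j\ne0\}$ cover $\mbX$. Fix $i$. By the first identity in
\eqref{Q-relations}, the operators $Q_{ij}f_j^{-1}\in\cD(\mbX_j)$ agree on
overlaps, and so they glue to an operator $\partial_i\in\cD$. It has weight
$-\lambda$, because $f_j$ has weight $\lambda$ and $Q_{ij}$ commutes with
$\wh$. The second identity in \eqref{Q-relations} now reads
$\sum_i f_i\partial_i=P_\lambda$.
\end{proof}

\begin{example}
Let $G=\mathrm{SL}(2)$, so that $\cO=\C[x,y]$, and identify weights with
degrees. Take $\lambda=1$ and scale $\Omega$ so that $c(k)=k(k+2)/4$. Then
$P_1(k)=c(k)-c(k-2)=k$ and
$Q(f\otimes g)=x\otimes\partial_x(fg)+y\otimes\partial_y(fg)$. For the
basis $x,y$, the construction returns the two partial derivatives.
\end{example}

\section{The $\cD$-modules $\cD/\cD\g$ and $\coh^*(\mbX,\sOX)$}
\label{modules}

Call a $\cD$-module $N$ \emph{$\g$-finite} if $U(\g)$ acts on it locally
finitely. In this section we classify such modules and deduce
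Theorem~\ref{main-intro}.

Submodules, quotients, direct sums and twists of $\g$-finite modules are
$\g$-finite. By complete reducibility, a $\g$-finite module is the direct
sum of its isotypic components $N[\lambda]$ of type $V(\lambda)$, and the
functor $N\mapsto N^\g=N[0]$ is exact. We first show that these components
can be recognized from the action of $\wh$.

\begin{lem}\label{weights}
If $N$ is $\g$-finite, then $N[\lambda]=\bigoplus_{w\in W}N_{w\cdot\lambda}$
for all $\lambda\in\Lambda^+$. In particular,
$N^\g=\bigoplus_{w\in W}N_{w\cdot0}$.
\end{lem}

\begin{proof}
Let $p\in S$ be invariant under the dot action. The central element of
$U(\g)$ given by (C) acts on $\cO$ as $p$ does, so its image in $\cD$ is
$p$. Hence $p-p(\lambda)$ kills $N[\lambda]$. This means that $S$, which
preserves $N[\lambda]$, acts on it through the coordinate ring of the fibre
through $\lambda$ of the quotient map $\h^*\to\h^*/(W,\cdot)$. Since
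$\lambda+\rho$ is regular, the orbit $W\cdot\lambda$ is free. The quotient
map is therefore \'etale along it, and the fibre is this orbit with its
reduced structure. Thus
$N[\lambda]\subseteq\bigoplus_wN_{w\cdot\lambda}$. Equality holds because
the $N[\lambda]$ span $N$ and the orbits $W\cdot\lambda$, for
$\lambda\in\Lambda^+$, are disjoint.
\end{proof}

\begin{lem}\label{detect}
If $N\neq0$ is $\g$-finite, then $N^\g\ne0$. Consequently, a homomorphism
of $\g$-finite $\cD$-modules that is bijective on $\g$-invariants is an
isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{weights}, $N_{w\cdot\lambda}\ne0$ for some $w\in W$ and
$\lambda\in\Lambda^+$. By Lemma~\ref{twist} we may replace $N$ by $N^w$,
and so assume that there is a nonzero $v\in N_\lambda$. In the notation of
Proposition~\ref{euler},
$$
\sum_i f_i\,\partial_iv=P_\lambda(\lambda)\,v\ne0.
$$
So some $\partial_iv$ is nonzero, and it lies in $N_0\subseteq N^\g$. For
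the second assertion, apply the first to the kernel and the cokernel.
\end{proof}

Let $L\supseteq\cD\g$ be a left ideal of $\cD$ and write $\bar1=1+L$. On
$\cD/L$, left multiplication by $x\in\g$ coincides with the map induced by
$\ad x$. Hence $\cD/L$ is $\g$-finite and its invariants are the image of
$\cD^G$. By Lemma~\ref{invariants},
\begin{equation}\label{cyclic}
(\cD/L)^\g=S\,\bar1.
\end{equation}

\begin{cor}\label{simple}
{\rm (1)} The annihilator of $1\in\cO$ is $\cD\g+\cD\wh$.

\noindent{\rm (2)} The $\cD$-modules $\cO^w$, $w\in W$, are simple and
pairwise nonisomorphic.
\end{cor}

\begin{proof}
(1) Take $L=\cD\g+\cD\wh$. By \eqref{cyclic}, $(\cD/L)^\g=\C\bar1$. Thus
the map $\cD/L\to\cO$, $\bar1\mapsto1$, is bijective on invariants, and
Lemma~\ref{detect} applies.

(2) By Lemma~\ref{twist}, $(\cO^w)^\g=\C1$ and this line has weight
$w^{-1}\cdot0$. These weights are distinct, so the modules are
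nonisomorphic. By Lemma~\ref{detect}, a nonzero submodule of $\cO^w$
contains the vector $1$, which generates $\cO^w$.
\end{proof}

\begin{thm}\label{class}
For every $\g$-finite $\cD$-module $N$ there is an isomorphism
$$
\bigoplus_{w\in W}\cO^w\otimes N_{w^{-1}\cdot0}\ \cong\ N,
$$
where $\cD$ acts on the first factor of each summand.
\end{thm}

\begin{proof}
By Corollary~\ref{simple}(1) and Lemma~\ref{twist}, the generator $1$ of
$\cO^w$ has annihilator $\cD\g+\cD F_{w^{-1}}(\wh)$. This left ideal kills
$N_{w^{-1}\cdot0}$, by Lemma~\ref{weights} and \eqref{F-on-S}. Hence
$1\otimes v\mapsto v$ defines a homomorphism from the displayed sum to $N$.
It is bijective on invariants by Lemma~\ref{weights}, so it is an
isomorphism by Lemma~\ref{detect}.
\end{proof}

It remains to compute the multiplicities in our two cases. The ring $\cD$
acts on the sheaf $\sOX$, and hence on its cohomology. The projection
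$\varphi:\mbX\to\mbB=G/B$ is a principal $H$-bundle. So $\varphi$ is affine
and $\varphi_*\sOX=\bigoplus_{\nu\in\Lambda}\cL(\nu)$, where $\cL(\nu)$ is
the invertible sheaf of functions satisfying $f(gtU)=\nu(t)f(gU)$ for
$t\in H$. The sheaf $\cL(\nu)$ is stable under $\g$, and $\wh$ acts on it
with weight $\nu^*$, by \eqref{H-action}. Therefore $\coh^i(\mbX,\sOX)$ is
the direct sum of the $\g$-submodules
\begin{equation}\label{coh-weights}
\coh^i(\mbX,\sOX)_\mu=\coh^i(\mbB,\cL(\mu^*)),\qquad\mu\in\Lambda.
\end{equation}
These are finite dimensional because $\mbB$ is projective, and so
$\coh^i(\mbX,\sOX)$ is $\g$-finite. From the Borel-Weil-Bott theorem
\cite[Corollary~II.5.5]{Ja} we need just the case of the trivial
representation: for $u\in W$,
\begin{equation}\label{bott}
\dim\coh^i(\mbB,\cL(u\cdot0))=
\begin{cases}1&\text{if } i=\ell(u),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

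\begin{thm}\label{main}
There are isomorphisms of $\cD$-modules
$$
\cD/\cD\g\ \cong\ \bigoplus_{w\in W}\cO^w
\qquad\text{and}\qquad
\coh^i(\mbX,\sOX)\ \cong\ \bigoplus_{\ell(w)=i}\cO^w\quad(i\geq0).
$$
In particular, $\cD/\cD\g\cong\coh^*(\mbX,\sOX)$.
\end{thm}

\begin{proof}
Put $\cM=\cD/\cD\g$. By \eqref{cyclic}, the $S$-module
$\cM^\g=\bigoplus_w\cM_{w^{-1}\cdot0}$ is cyclic, so each summand has
dimension at most one. By Theorem~\ref{class}, $\cM$ is then a direct sum
of modules $\cO^w$ without repetition. Every $\cO^w$ is generated by a
vector killed by $\g$, so it is a quotient of $\cM$ and must occur.

Since $w_0(\rho)=-\rho$, we have $(w^{-1}\cdot0)^*=u\cdot0$ for
$u=w_0w^{-1}w_0$, and $\ell(u)=\ell(w)$. By \eqref{coh-weights} and
\eqref{bott}, the space $\coh^i(\mbX,\sOX)_{w^{-1}\cdot0}$ has dimension
one if $\ell(w)=i$ and is zero otherwise. Theorem~\ref{class} now gives the
second isomorphism.
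\end{proof}

This completes the proof of Theorem~\ref{main-intro}.

\begin{rem}
The simplicity of the ring $\cD$ \cite[Proposition~3.1]{LS} was not needed
above, but it also follows from Proposition~\ref{euler}. A factor of
\eqref{P-def} equals $2(\xi+\rho,\beta)-(\beta,\beta)$, where
$\beta=\lambda-\nu$ is a nonzero sum of positive roots. Thus
$P_\lambda(\xi)\ne0$ whenever the real part of $\xi+\rho$ is antidominant.
Every dot orbit contains such a point, so the polynomials $F_w(P_\lambda)$
have no common zero (compare \cite[Lemma~3.12]{BBP}). By the
Nullstellensatz,
$$
\sum_{w\in W}F_w(\cO_\lambda)\,\cD=\cD
\qquad\text{for all }\lambda\in\Lambda^+.
$$
Now let $J\neq0$ be a two-sided ideal of $\cD$. Taking repeated commutators
with functions shows that each $F_w^{-1}(J)\cap\cO$ is nonzero. These are
$\g$-stable ideals of the domain $\cO$, so their intersection contains some
$\cO_\lambda$. The displayed equality then forces $J=\cD$.
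\end{rem}

\end{document}
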